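# How small can a bath be and still destroy many-body localization?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong disorder can keep an interacting quantum system from thermalizing. Whether this many-body localization survives contact with a small ergodic region has been studied mainly through numerics and heuristic avalanche arguments. Exact diagonalization of the Heisenberg chain has suggested that localization is lost when the ergodic region contains half of all spins, leaving open whether a vanishing fraction can suffice. We prove that it can, for a bath modelled by a Lorentzian random matrix. At any disorder strength, a bath of $O(L\log L)$ spins attached to a single site erases the local memory of the random-field Heisenberg model on $L^d$ sites. For $d\ge2$ this bath is sub-extensive. In these dimensions, an arbitrarily dilute array of constant size baths also makes the memory arbitrarily small, uniformly in the system size. We assume nothing about level statistics, eigenstate thermalization or constants of motion.

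## I. Introduction

An isolated many-body system is normally expected to serve as its own heat bath, so that local observables forget their initial values. Many-body localization (MBL) is the best studied candidate for a robust exception [1]. In a localized system, each spin overlaps with a quasi-local constant of motion and stays polarized in energy eigenstates [2]. For chains, this picture has been proven under an assumption on level spacings [3,4], and unconditionally for certain singular bond distributions [5].

The main threat to MBL comes from ergodic regions. The avalanche argument predicts that such a region absorbs nearby spins, and that above one dimension it can absorb far more spins than it contains [6–8]. The argument is heuristic, since it assumes that the enlarged region again behaves like a random matrix (see [9] for a recent account). It has been tested in effective models [7,10] and in short Heisenberg chains coupled to various baths [11–13].

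Goihl, Eisert and Krumnow [14] examined the question directly in the Heisenberg chain, with up to 16 sites. They found that three weakly disordered sites do not shift the transition, whereas a weakly disordered half of the chain appears to delocalize the rest. They left open whether a more slowly growing bath can suffice, and proposed two dimensions as a next step.

In this work, we keep the microscopic Heisenberg model and describe the bath by a random matrix, as in [7,10,13]. We prove that a bath of $s$ spins depolarizes a region of radius of order $s/\log s$, at every disorder strength and whatever the Hamiltonian is further away. For such a bath, this replaces the numerical finding for half of the spins by a theorem for a vanishing fraction of them. A single contact site suffices for $d\ge2$, and distributed contacts suffice for $d=1$. We also give a short proof that a low-disorder region of constant, or even logarithmic, size cannot shift the transition.

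## II. Setting

### A. Hamiltonian model

We place spins $1/2$ on a finite graph of maximal degree $\nu$ and set

$$
K=\sum_{\langle u,v\rangle}\vec\sigma_u\cdot\vec\sigma_v+\sum_u h_u\sigma^z_u+K_{\rm ext},\qquad |h_u|\le\Delta .
$$

The bath consists of a nonempty set $\Gamma$ of *contact sites* of the graph and a *register* of $s$ further spins, of dimension $D=2^s$. Let $U$ be a Haar-random unitary on contacts and register together. The full, time-independent Hamiltonian is

$$
H=K+H_B,\qquad H_B=-i\gamma\,(1+U)(1-U)^{-1}. \tag{1}
$$

This defines the Lorentzian ensemble [15]. An eigenvalue $e^{i\varphi}$ of $U$ gives the bath energy $\gamma\cot(\varphi/2)$, so the density of states is a Lorentzian of width $\gamma>0$.

We study a region $A\supseteq\Gamma$ in which every site is joined to $\Gamma$ by a path in $A$ of length at most $r$. Let $A^j$ denote the sites within distance $j$ of $A$. We fix an integer buffer width $b\ge2$ and put $n=|A^b|$.

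The term $K_{\rm ext}$ is an arbitrary Hermitian operator, independent of $U$, on the sites outside $A^b$ and on any additional finite-dimensional systems. It may contain other baths. None of our bounds depends on it.

### B. Distribution of disorder

The *star* of a site consists of that site and its neighbours. We call the fields *$\kappa$-separated* if

$$
|h_v-h_{v'}-m|\ge\kappa \tag{2}
$$

for all integers $|m|\le2\nu$ and all distinct $v,v'$ in the star of any site of $A$. This is all we need from the disorder. For independent fields uniform in $[-\Delta,\Delta]$, a union bound shows that (2) fails with probability at most $C|A|\kappa/\Delta$.

Throughout, $C$ denotes constants that depend only on $\nu$ and may change from line to line. We collect the parameters in

$$
\Omega=\max\{3,\,n,\,b,\,\Delta,\,\gamma,\,1/\gamma,\,1/\kappa\}.
$$

## III. Measure of localization

Let $\tau$ be the normalized trace and $\|Y\|_2^2=\tau(Y^\dagger Y)$. For a Pauli word $O\ne1$ with infinite-time average $\bar O$ under $H$, we define

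$$
Q(O)=\tau(\bar O^2).
$$

For a simple spectrum, $\sqrt{Q(\sigma^z_u)}$ is the standard deviation of the histogram of $\langle E|\sigma^z_u|E\rangle$ over eigenstates, the diagnostic used in [14]. In general it is an upper bound on that deviation. Moreover, any constant of motion $\mathcal Z$ with $\|\mathcal Z\|_2=1$ has weight $|\tau(\mathcal ZO)|\le\sqrt{Q(O)}$ on $O$. Localization requires $Q(\sigma_u^z)$ to be of order one.

We access $Q$ through the autocorrelation averaged over a time $1/\eta$. With $R=(H-E-i\eta)^{-1}$, Plancherel's theorem gives

$$
Q_\eta(O):=2\eta\int_0^\infty e^{-2\eta t}\,\tau(e^{iHt}Oe^{-iHt}O)\,dt=\frac\eta\pi\int\tau(OROR^\dagger)\,dE. \tag{3}
$$

A matrix element at frequency $\omega$ enters with the positive weight $4\eta^2/(\omega^2+4\eta^2)$. Hence $Q\le Q_\eta$ for every $\eta>0$.

## IV. Results

We state the general bound, apply it to baths of constant and of growing size, and then prove it.

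**Theorem.** *There is a constant $C=C(\nu)$ with the following property. Suppose that the fields are $\kappa$-separated and*

$$
s\ge C\,b\,e^{4r/b}\log\Omega . \tag{4}
$$

*Then any Pauli words $O_1,\dots,O_J\neq1$ with pairwise disjoint supports in $A$ satisfy*

$$
\frac1J\sum_{j=1}^J\mathbb E_U\,Q(O_j)\le C\sqrt{\frac{\log\Omega}{J}} . \tag{5}
$$

For $b=r$, the condition reads $s\ge Cr\log\Omega$.

In the applications the fields are independent and uniform in $[-\Delta,\Delta]$, with $\Delta>0$ arbitrary. We write $q$ for the average of $Q(\sigma_u^z)$ over lattice sites, fields and baths, and put

$$
\lambda(\ell)=\log(\ell+\Delta+\Delta^{-1}+\gamma+\gamma^{-1}).
$$

### A. Constant size thermal regions

**Corollary 1.** *Let $\ell\ge6$ divide $L$. On the torus $(\mathbb Z/L\mathbb Z)^d$, attach an independent bath to each site of the sublattice of spacing $\ell$. If each register has $s\ge C_d\,\ell\,\lambda(\ell)$ spins, then*

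$$
q\le C_d\sqrt{\lambda(\ell)/\ell^{d}}\qquad\text{for all such }L.
$$

*Proof.* Tile the torus by cubes of side $\ell$, centred as nearly as possible on the contacts. Let $A$ be one cube and $\Gamma$ its contact, so that $r\le d\ell/2$. All other contacts lie outside $A^b$ for $b=\lceil\ell/2\rceil-1\ge\ell/3$. Condition on the other baths and include them in $K_{\rm ext}$.

For $\kappa=\Delta\ell^{-2d}$, condition (2) fails with probability at most $C\ell^{-d}$, in which case we use $Q\le1$. Since $n\le(2\ell)^d$, we have $\log\Omega\le C_d\lambda(\ell)$. The theorem with $J=\ell^d$ gives the claim. ∎

For the smallest allowed $s$, the baths contain a fraction $O(\lambda(\ell)/\ell^{d-1})$ of all spins. For $d\ge2$, this fraction and $q$ can both be made arbitrarily small at any disorder strength, with baths whose size does not depend on $L$.

By contrast, a single low-disorder region of the kind studied in [14] has no effect on site-averaged quantities. The following is an elementary quantitative form of the familiar remark that long chains contain such regions anyway.

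**Proposition.** *On a ring of $L$ sites, let $\mathbb E_s$ average over fields uniform in $[-\epsilon,\epsilon]$ on $s$ consecutive sites and in $[-\Delta,\Delta]$ elsewhere, where $0<\epsilon<\Delta$. Every translation-invariant function $\Theta$ of the fields with values in $[0,1]$ obeys*

$$
|\mathbb E_s\Theta-\mathbb E_0\Theta|\le\sqrt{2s(\Delta/\epsilon)^s/L}.
$$

*Proof.* Let $I_j$ indicate that the $s$ fields starting at site $j$ lie in $[-\epsilon,\epsilon]$, and set $I=L^{-1}(\Delta/\epsilon)^s\sum_jI_j$. Translation invariance gives $\mathbb E_s\Theta=\mathbb E_0(I\Theta)$, and $\mathbb E_0I=1$. Each $I_j$ is correlated with fewer than $2s$ of the indicators, with covariance at most $(\epsilon/\Delta)^s$. Thus $\operatorname{Var}I\le2s(\Delta/\epsilon)^s/L$, and Cauchy–Schwarz concludes the proof. ∎

A transition defined by the large-$L$ limit of such an average is therefore unshifted whenever $s\le c\log L$ with $c<1/\log(\Delta/\epsilon)$. This holds whether or not the uniform chain is localized.

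### B. Thermal regions of vanishing fraction

**Corollary 2.** *Fix any $\Delta,\gamma>0$ and let $L\to\infty$.*

1. *On the $d$-dimensional torus, one bath of $O(L\log L)$ spins with a single contact site gives $q=O(\sqrt{\log L/L^d})$.*
2. *On the ring, one bath of $O(\sqrt{L\log L})$ spins, contacts included, with evenly spaced contacts gives $q=O(\sqrt{\log L/L})$.*

*Proof.* The first claim is Corollary 1 with $\ell=L$. For the second, let $A$ be the ring and place $\lceil L/\ell\rceil$ contacts at spacing at most $\ell$. Apply the theorem with $r=b=\ell$ and $\kappa=\Delta L^{-2}$. The bath has $O(L/\ell+\ell\log L)$ spins, and we choose $\ell=\lceil\sqrt{L/\log L}\rceil$. ∎

The geometry of [14] corresponds to an open chain whose two end sites are the contacts, with the register closing the ring. There the theorem shows that $s\ge Cr\lambda(r)$ spins reduce the mean of $Q$ over the nearest $r$ sites on either side to at most $C\sqrt{\lambda(r)/r}$, however long the ring is.

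### C. Reduction to an almost conserved operator

The proof of the theorem has three steps. We first express $\mathbb EQ_\eta$ through an operator $X$ that is trivial on the contacts and almost commutes with $K$. We then show that $X$ is almost trivial on all of $A$. Finally, we bound the memory that energy conservation still allows.

For a set of sites $B$, let $\Pi_B$ be the normalized partial trace over $B$, tensored with the identity. The terms of $K$ touching $A^b$ have total norm at most $M=n(\Delta+3\nu)$. Fix $0<\eta\le1$, and for each energy $E$ define

$$
g=(K-E-i\eta-i\gamma)^{-1},\qquad f=gg^\dagger,\qquad S=1+2i\gamma g .
$$

These functions of $K$ satisfy

$$
1-SS^\dagger=4\gamma\eta f,\qquad \int\tau(f)\,dE=\frac{\pi}{\gamma+\eta}. \tag{6}
$$

In particular, $\|S\|<1$. From (1) we get $(H-E-i\eta)(1-U)=g^{-1}(1-SU)$, and therefore

$$
R=\sum_{k\ge0}R_k,\qquad R_0=g,\qquad R_k=2i\gamma\,gU(SU)^{k-1}g\quad(k\ge1). \tag{7}
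$$

The resulting identity $\mathbb ER=g$ is the mechanism behind Lloyd's model [16]. Ladder expansions of series like (7) are standard in scattering theory [17]. We need a ladder bound that is independent of the dimension of the system.

**Lemma 1.** *Let $Y_0,\dots,Y_k$ be fixed operators acting trivially on the register, and let $k^2\le D$. Then*

$$
\mathbb E\|Y_kUY_{k-1}\cdots UY_0\|_2^2\le\Big(1+\frac{4k^2}{D}\Big)\mathcal L,
$$

*where $\mathcal L=\tau\big(Y_k\Pi_\Gamma(Y_{k-1}\cdots\Pi_\Gamma(Y_0Y_0^\dagger)\cdots Y_{k-1}^\dagger)Y_k^\dagger\big)$.*

*Proof.* We first recall a known comparison of Haar and Gaussian moments [19]. In dimension $N\ge D$, the Weingarten formula [18] states that the second-moment matrix of the monomials $U_{i_1j_1}\cdots U_{i_kj_k}$ is

$$
(\Xi^{-1}\otimes1)\,N^{-k}\sum_{\pi}\pi\otimes\pi,\qquad \Xi=\sum_\pi N^{c(\pi)-k}\,\pi .
$$

Here $\pi$ runs over the permutations of $k$ indices, the two tensor factors refer to rows and columns, and $c$ counts cycles. For a matrix $G$ of independent complex Gaussians of variance $1/N$, Wick's theorem gives the same expression without $\Xi^{-1}$. The operator $\Xi$ is Hermitian, commutes with every $\pi$, and obeys

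$$
\|\Xi-1\|\le\prod_{j<k}(1+j/N)-1\le x:=e^{k^2/2D}-1\le\frac{2k^2}{3D}.
$$

Hence every matrix-valued homogeneous polynomial $F$ of degree $k$ satisfies

$$
(1-x)\,\mathbb E\|F(U)\|_2^2\le\mathbb E\|F(G)\|_2^2\le(1+x)\,\mathbb E\|F(U)\|_2^2. \tag{8}
$$

Now take $F(G)=Y_kG\cdots GY_0$ and $N=2^{|\Gamma|}D$. Expand $G$ in the products $e_i\otimes e'_j$ of matrix units of the register and of the contacts. Put $e_{\mathbf i}=e_{i_k}\cdots e_{i_1}$ and $\Psi_{\mathbf j}=Y_ke'_{j_k}\cdots e'_{j_1}Y_0$. Each Wick pairing factorizes, so that $\mathbb E\|F(G)\|_2^2=\sum_\pi u_\pi v_\pi$ with

$$
u_\pi=D^{-k}\sum_{\mathbf i}\tau(e_{\mathbf i}e_{\pi\mathbf i}^\dagger),\qquad
v_\pi=2^{-k|\Gamma|}\sum_{\mathbf j}\tau(\Psi_{\mathbf j}\Psi_{\pi\mathbf j}^\dagger).
$$

We have $v_{\rm id}=\mathcal L$, and Cauchy–Schwarz gives $|v_\pi|\le\mathcal L$. The $u_\pi$ are nonnegative. Their sum is $\mathbb E\|G^k\|_2^2$ for a $D\times D$ Gaussian matrix, which is at most $1+x$ by (8), because $\|U^k\|_2=1$.

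Thus $\mathbb E\|F(G)\|_2^2\le(1+x)\mathcal L$. A second use of (8) and $(1+x)/(1-x)\le1+4k^2/D$ complete the proof. ∎

Let $\Phi(Y)=\Pi_\Gamma(SYS^\dagger)$. For a Pauli word $O$ and each $E$, define

$$
X=4\gamma\eta\sum_{k\ge0}\Phi^k\,\Pi_\Gamma(gOg^\dagger). \tag{9}
$$

**Lemma 2.** *The operator $X$ is Hermitian, acts trivially on $\Gamma$, and satisfies*

$$
\|X\|\le1,\qquad\|[g,X]\|_2\le\sqrt{2\eta/\gamma}\,\|g\|_2 . \tag{10}
$$

*Furthermore,*

$$
\Big|\mathbb EQ_\eta(O)-\frac\gamma\pi\int\tau(fOX)\,dE\Big|\le\Omega^C\big(\sqrt\eta+\eta^{-3}D^{-1/5}\big). \tag{11}
$$

*Proof.* The map $O\mapsto X$ is positive. It is also unital, since $(1-\Phi)(1)=4\gamma\eta\,\Pi_\Gamma f$ by (6). This gives $X=X^\dagger$ and $\|X\|\le1$. Clearly $X=\Pi_\Gamma X$.

Multiply $X-\Phi(X)=4\gamma\eta\,\Pi_\Gamma(gOg^\dagger)$ by $X$ and take the trace. Since $S$ is a contraction,

$$
\|[S,X]\|_2^2\le2\tau(X^2)-2\tau(XSXS^\dagger)=8\gamma\eta\,\tau(XgOg^\dagger)\le8\gamma\eta\,\tau(f).
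$$

This proves (10), as $[S,X]=2i\gamma[g,X]$.

*Comparison with the ladder.* Let $P_\pm=(1\pm O)/2$, and for signs $\mu,\mu'$ put

$$
a_k^{\mu\mu'}=\frac\eta\pi\int\mathbb E\|P_\mu R_kP_{\mu'}\|_2^2\,dE .
$$

The Haar measure is invariant under $U\mapsto e^{i\psi}U$, which multiplies $R_k$ by $e^{ik\psi}$. Cross terms between different $k$ therefore vanish on average. By (3),

$$
\sum_{k,\mu,\mu'}a_k^{\mu\mu'}=1,\qquad\sum_{k,\mu,\mu'}\mu\mu'\,a_k^{\mu\mu'}=\mathbb EQ_\eta(O).
$$

The corresponding ladder values are $\tilde a_0^{\mu\mu'}=a_0^{\mu\mu'}$ and, for $k\ge1$,

$$
\tilde a_k^{\mu\mu'}=\frac{4\gamma^2\eta}{\pi}\int\tau\big(g^\dagger P_\mu g\;\Phi^{k-1}\Pi_\Gamma(gP_{\mu'}g^\dagger)\big)\,dE .
$$

By (6) and unitality, the terms with $k=0$ sum to $\eta/(\gamma+\eta)$ and the others to $\gamma/(\gamma+\eta)$. Thus $a$ and $\tilde a$ are both probability distributions. Write $a_k=\sum_{\mu,\mu'}a_k^{\mu\mu'}$ and $k_*=D^{2/5}$. Lemma 1 yields

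$$
\sum|a-\tilde a|=2\sum(a-\tilde a)_+\le8D^{-1/5}+2\sum_{k\ge k_*}a_k. \tag{12}
$$

By (9), the signed sum of the $\tilde a_k^{\mu\mu'}$ over $k\ge1$ equals $\frac\gamma\pi\int\tau(g^\dagger OgX)\,dE$. By (10), its integrand differs from $\tau(fOX)$ by at most $\sqrt{2\eta/\gamma}\,\tau(f)$. It remains to bound the last sum in (12).

*The tail.* Let a prime denote the replacement of $U$ by $e^{i\psi}U$, where $0<\psi\le1$. Plancherel's theorem gives

$$
\sum_k|e^{ik\psi}-1|^2a_k=2\eta\int_0^\infty e^{-2\eta t}\,\mathbb E\|e^{-iH't}-e^{-iHt}\|_2^2\,dt. \tag{13}
$$

Put $\rho(t)=\|e^{-iH_B't}-e^{-iH_Bt}\|_2$. The eigenphases of $U$ have uniform mean density. On the interval $[\sqrt\psi,\,2\pi-2\sqrt\psi]$,

$$
\int\Big|\cot\frac{\varphi+\psi}2-\cot\frac\varphi2\Big|\,d\varphi\le2\psi\cot\frac{\sqrt\psi}2\le4\sqrt\psi .
$$

We use $|e^{iy}-e^{iy'}|^2\le2|y-y'|$ on this interval and the bound $4$ on its complement, which has length $3\sqrt\psi$. This gives $\mathbb E\rho(t)^2\le2(1+\gamma t)\sqrt\psi$.

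Next write $H=(H_B+\Pi_\Gamma K)+V$, where the two terms in brackets commute and $\|V\|\le2M$. In the interaction pictures of $H$ and $H'$, the two versions of $V(t)$ differ by at most $4M\rho(t)$ in $\|\cdot\|_2$. Duhamel's formula gives

$$
\|e^{-iH't}-e^{-iHt}\|_2\le\rho(t)+4M\int_0^t\rho(t')\,dt' .
$$

The mean square of the right side is at most $2(1+4Mt)^2(1+\gamma t)\sqrt\psi$. So (13) is at most $\Omega^C\eta^{-3}\sqrt\psi$.

For $k\ge k_*$, the average of $|e^{ik\psi}-1|^2$ over $0<\psi<2/k_*$ is at least one. Hence $\sum_{k\ge k_*}a_k\le\Omega^C\eta^{-3}D^{-1/5}$, which proves (11). ∎

### D. Propagation through the lattice

Commutators with $K$ transfer control over one spin to its neighbours. This is the idea of the graph infection criterion of [20], which requires that only one neighbour be uncontrolled at each step. Here we use the fields to tell several neighbours apart, and we keep track of the errors.

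Set $\Lambda=2M+(1+\gamma)\Omega$ and introduce the energy window

$$
w=\big(1+i(K-E)/\Lambda\big)^{-1}.
$$

**Lemma 3.** *Let $\alpha=e^{-4r/b}$, and suppose that $\xi_0:=\Lambda^2\sqrt{2\eta/\gamma}\le1$. Then, for every $E$,*

$$
\|w(X-\Pi_AX)w\|_2\le\Omega^{Cb}\,\eta^{\alpha/2}\,\|g\|_2 .
$$

*Proof.* We use the seminorm

$$
\delta(Y)=\|w[X,Y]w\|_2/\|g\|_2 ,
$$

which vanishes for operators on $\Gamma$. Since $\|wg^{-1}\|\le\Lambda$, we always have $\delta(Y)\le2\Lambda\|Y\|$. The identity $[X,K]=g^{-1}[g,X]g^{-1}$ and (10) give $\delta(K)\le\xi_0$.

*Products.* If $Y$ is supported in $A^2$, then $\|[K,Y]\|\le2M\|Y\|$. From $w^{-1}Yw=Y+\frac i\Lambda[K,Y]w$ and $wYw^{-1}=Y-\frac i\Lambda w[K,Y]$ we get

$$
\|w^{-1}Yw\|,\ \|wYw^{-1}\|\le2\|Y\|. \tag{14}
$$

Consequently, for $Y,Y'$ supported in $A^2$,

$$
\delta(YY')\le2\|Y\|\delta(Y')+2\|Y'\|\delta(Y). \tag{15}
$$

*Commutators with $K$.* Put $\theta=1-1/b$. Let $Y$ be supported in $A^1$, with $\|Y\|\le1$ and $\delta(Y)\le\xi$ for some $\xi\ge\xi_0$. We claim that

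$$
\delta([K,Y])\le\Omega^C\xi^\theta . \tag{16}
$$

This is trivial for $\xi>1$. Otherwise consider $F(t)=w[X,e^{iKt}Ye^{-iKt}]w/\|g\|_2$. Moving the time evolution onto $X$ and using (14) gives

$$
\|F(t)\|_2\le\delta(Y)+4|t|\delta(K)\le(1+4|t|)\xi .
$$

The first $b$ nested commutators of $K$ with $Y$ involve only terms touching $A^b$. Hence $\|F^{(b)}(t)\|_2\le2\Lambda(2M)^b$ for all $t$.

On $|t|\le t_0:=\xi^{1/b}/(2M)$, the Taylor polynomial of $F$ of degree $b-1$ is therefore bounded by $(5+2\Lambda)\xi$. Bernstein's inequality states that a polynomial $P$ of degree at most $b$ obeys $|P'(0)|\le(b/t_0)\max_{|t|\le t_0}|P(t)|$. It extends to vector-valued polynomials by duality. So

$$
\delta([K,Y])=\|F'(0)\|_2\le2Mb(5+2\Lambda)\,\xi^\theta ,
$$

which is (16).

*One lattice step.* For a set $\mathcal S\subseteq A^1$ and $v\in\mathcal S$, define the total spin and the effective field

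$$
\vec T=\sum_{v'\in\mathcal S}\vec\sigma_{v'},\qquad \vec B_v=h_v\vec e_z+\sum_{v'\sim v,\;v'\notin\mathcal S}\vec\sigma_{v'} .
$$

Bonds inside $\mathcal S$ commute with $\vec T$. The Pauli commutation relations then give

$$
[T^z,[T^x,K]]=-4\sum_{v\in\mathcal S}\sigma^x_vB^z_v , \tag{17}
$$

and likewise for cyclic permutations of $x,y,z$.

Suppose that $u\in A$ and that $\delta(\sigma_u^a)\le\xi$ for all $a$, where $\xi\ge\xi_0$. We show that every neighbour $v$ of $u$ satisfies

$$
\delta(\sigma_v^a)\le\Omega^C\xi^{\theta^2}\quad\text{for all }a. \tag{18}
$$

Again we may assume $\xi\le1$. First apply (17) with $\mathcal S=\{u\}$ and multiply by the Pauli operator at $u$ that appears on the right. By (15) and (16), this gives $\delta(B_u^a)\le\Omega^C\xi^\theta$ for all $a$.

From now on let $\mathcal S$ be the star of $u$. The bound just obtained shows that its total spin obeys $\delta(T^a)\le\Omega^C\xi^\theta$. Apply (17) to the star and take one more commutator with $T^y$. Equations (15) and (16) yield

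$$
\delta(W)\le\Omega^C\xi^{\theta^2},\qquad W=\sum_{v'\in\mathcal S}\sigma^z_{v'}B^z_{v'} .
$$

The operators $B^z_{v'}$ commute with each other and with all spins of the star. With $\sigma^\pm=\sigma^x\pm i\sigma^y$, every polynomial $p$ therefore satisfies

$$
p\big(\pm\tfrac12[W,\,\cdot\,]\big)\,T^\pm=\sum_{v'\in\mathcal S}p(B^z_{v'})\,\sigma^\pm_{v'} . \tag{19}
$$

The spectrum of $B^z_{v'}$ lies in $h_{v'}+\{-\nu,\dots,\nu\}$. By (2), these sets are at distance at least $\kappa$ from each other. Let $p$ be the Lagrange polynomial that equals one on the set belonging to $v$ and zero on the others. Its degree is less than $(\nu+1)(2\nu+1)$, and its coefficients are bounded by $\Omega^C$.

The right side of (19) is then exactly $\sigma_v^\pm$. The left side is a polynomial of bounded degree in $W$ and $T^\pm$, which are supported in $A^2$. So (15) and $\sigma_v^z=\frac14[\sigma_v^+,\sigma_v^-]$ give (18).

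*Iteration.* Iterate (18) along a path from $\Gamma$, starting with $\xi_0$. We have $\sum_{k\ge0}\theta^{2k}\le b$ and $\theta^{2r}\ge\alpha$. Thus $\delta(\sigma_v^a)\le\Omega^{Cb}\xi_0^\alpha$ for all $v\in A$.

For a Pauli word $P$ on $A$, order the sites and write $[X,P]=\sum_vP_{<v}[X,P_v]P_{>v}$. Then (14) gives $\delta(P)\le4n\,\Omega^{Cb}\xi_0^\alpha$. Finally, $X-\Pi_AX$ is the average of $[X,P]P$ over all such words. One more use of (14), together with $\xi_0\le\Omega^C\sqrt\eta$, proves the lemma. ∎

### E. Completion of the proof

Choose $\eta=\Omega^{-C_1b/\alpha}$, with $C_1=C_1(\nu)$ large enough for three things to hold:

- $\xi_0\le1$.
- The bound of Lemma 3 is at most $\Omega^{-2}\|g\|_2$.
- The first error in (11) is at most $1/\Omega$.

If the constant in (4) is large enough, the second error in (11) is also at most $1/\Omega$.

We now replace $X$ by $\Pi_AX$ in (11). Let $Y=X-\Pi_AX$, and let $\chi$ be the spectral projector onto $|K-E|\le\Lambda$. Outside this window,

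$$
\frac\gamma\pi\int|\tau(f(1-\chi)OY)|\,dE\le\frac{4\gamma}{\pi\Lambda}\le\frac2\Omega .
$$

Inside it, we use (14) and $\|w^{-2}f\chi\|_2\le2\|g\|_2/\gamma$ to get

$$
|\tau(f\chi OY)|=\big|\tau\big((w^{-2}f\chi)(wOw^{-1})(wYw)\big)\big|\le\frac{4\,\tau(f)}{\Omega}.
$$

Let $X_j$ be the operator (9) belonging to $O_j$. Using $Q\le Q_\eta$ and (6), we arrive at

$$
\sum_j\mathbb EQ(O_j)\le\frac\gamma\pi\int\tau(fZ)\,dE+\frac{CJ}\Omega,\qquad Z=\sum_jO_j\,\Pi_AX_j . \tag{20}
$$

The operator $Z$ is Hermitian, since $O_j$ acts inside $A$ and $\Pi_AX_j$ outside it.

To bound the integral, define $\hat g$ and $\hat f$ like $g$ and $f$, with $\Pi_AK$ in place of $K$. The resolvent identity $g=\hat g\,[1-(K-\Pi_AK)g]$ implies

$$
f\le(1+2M/\gamma)^2\hat f .
$$

Let $m$ be even and expand $\tau(\hat fZ^m)$. Both $\hat f$ and the $\Pi_AX_j$ act trivially on $A$, so each term contains a factor $\tau(O_{j_1}\cdots O_{j_m})$. As the supports are disjoint, this factor vanishes unless every index occurs an even number of times. There are at most $(mJ)^{m/2}$ such terms, and each has modulus at most $\tau(\hat f)$.

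By (6), the positive functional $\frac{\gamma+\eta}\pi\int\tau(f\,\cdot\,)\,dE$ is normalized, and the same holds with $\hat f$. Jensen's inequality gives

$$
\Big|\frac{\gamma+\eta}\pi\int\tau(fZ)\,dE\Big|\le\Big(\frac{\gamma+\eta}\pi\int\tau(fZ^m)\,dE\Big)^{1/m}\le(1+2M/\gamma)^{2/m}\sqrt{mJ}.
$$

For $m=2\lceil\log\Omega\rceil$, the right side is at most $C\sqrt{J\log\Omega}$. Insert this in (20), divide by $J$, and use $J\le\Omega$. This proves (5). ∎

### F. Relation to the avalanche argument

In the heuristic theory, a bath of $s$ spins first hybridizes with a layer whose thickness is proportional to $s$ [6,8]. The theorem establishes depolarization of this layer in a microscopic model, up to a logarithm in its thickness.

For $d\ge2$, the layer contains of order $(s/\log s)^d$ spins, so its Hilbert space is vastly larger than that of the bath. The back-action of the spins on the bath is then a real concern, as stressed in [10]. Lemma 1 controls it without any assumption, because its error involves only the dimension of the register and the number of scattering events.

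The heuristic theory goes on to predict that one sufficiently large finite bath thermalizes the infinite lattice when $d\ge2$. This would require the depolarized layer to act as a new bath, which we do not prove.

## V. Conclusions

We have shown that a vanishing fraction of ergodic spins can erase the local memory of the random-field Heisenberg model at any disorder strength. For $d\ge2$, this is achieved by one bath touching a single site, and to any prescribed accuracy by a dilute array of constant size baths. To our knowledge, this is the first proof of delocalization in this model by a locally attached bath with fewer spins than the region it delocalizes.

The bounds are averages over eigenstates, and the constants are not optimized. The proof relies on the Lorentzian ensemble, whose spectrum has heavy tails and which does not conserve magnetization. It therefore does not decide whether a weakly disordered half of a Heisenberg ring delocalizes the other half. Natural next steps are to remove the logarithm in (4) and to treat baths with bounded spectrum or local interactions.
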